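\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\dive}{div}

\title[A short proof of scattering for NLS with combined nonlinearities]
{A short proof of scattering for non-radial 3D NLS with combined nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of scattering below the ground state for the 3D nonlinear Schr\"odinger equation with a focusing intercritical power and a defocusing intercritical power of lower order. The interaction Morawetz identity with multiplier $x/(R+|x|)$ controls the Pohozaev functional of the localized modulus of the solution, up to a single error term. After averaging in $R$, this error is absorbed by Strichartz estimates, and global space-time bounds follow directly.
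\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of solutions to
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=F(u):=|u|^{q-1}u-|u|^{p-1}u,\\
u(0)=u_0\in H^1(\R^3),
\end{cases}
\qquad \frac73<q<p<5.
\end{equation}
Both powers lie strictly between the mass-critical and the energy-critical one, and the larger is focusing. The problem is locally well posed, and the flow conserves the mass and the energy,
\[
M(u)=\|u\|_{L^2}^2,\qquad
E(u)=\frac12\|\nabla u\|_{L^2}^2+\frac1{q+1}\|u\|_{L^{q+1}}^{q+1}-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}.
\]

\subsection{Known results}
For a single focusing power, scattering below the ground state was first obtained by the concentration-compactness method of Kenig and Merle \cite{KM}; see \cite{HR,DHR} for the 3D cubic equation. Dodson and Murphy \cite{DM} later found a proof for non-radial data which rests instead on an interaction Morawetz estimate and a scattering criterion.

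For two defocusing intercritical powers, Tao, Vi\c san, and Zhang \cite{TVZ} deduced scattering from the interaction Morawetz inequality of \cite{CKSTT04} and a subdivision of the time axis. For \eqref{NLS}, scattering below the ground state is due to Akahori, Kikuchi, and Nawa \cite{AKN}, who used concentration-compactness. Bellazzini, Dinh, and Forcella \cite{BDF} gave a second proof along the lines of \cite{DM}, based on a lower bound for the Pohozaev functional of localized and boosted solutions. Their paper is the closest to the present one.

Recently, Su and Zhao \cite{SZ} and Chung and Han \cite{CH} have used explicit convex interaction weights, within a concentration-compactness argument, to treat the non-radial 3D energy-critical equation.

\subsection{Main result and novelties}
Put $c_r:=\frac{3(r-1)}{2(r+1)}$. For $\omega>0$, the Pohozaev functional, the action, and the ground state level are
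\begin{gather*}
G(f):=\|\nabla f\|_{L^2}^2+c_q\|f\|_{L^{q+1}}^{q+1}-c_p\|f\|_{L^{p+1}}^{p+1},\qquad
S_\omega(f):=E(f)+\frac\omega2M(f),\\
m_\omega:=\inf\left\{S_\omega(f): f\in H^1\setminus\{0\},\ G(f)=0\right\}.
\end{gather*}
We consider data in
\[
\Ac_\omega^+:=\left\{f\in H^1: S_\omega(f)<m_\omega,\ G(f)\ge0\right\}.
\]
The following is \cite[Theorem 1.1]{BDF}, together with a space-time bound that the proof gives at no extra cost.

\begin{theorem}\label{main}
Let $\frac73<q<p<5$, $\omega>0$, and $u_0\in\Ac_\omega^+$. Then the solution $u$ of \eqref{NLS} is global, and there are $u_\pm\in H^1$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0.
\]
Moreover, with $\nu:=m_\omega-S_\omega(u_0)$ and a constant $C=C(p,q,\omega)$,
\begin{equation}\label{bound}
\|u\|_{L^{10/3}_t(\R,W^{1,10/3}_x)}\le Ce^{C/\nu}.
\end{equation}
\end{theorem}

\subsubsection{Comments on Theorem \ref{main}}
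The proof reduces to the estimate
\begin{equation}\label{intro}
\nu L\int_I\|u(t)\|_{L^3}^6\,dt\lesssim \frac{e^L}{\nu}+\int_I\|u(t)\|_{L^{p+1}}^{p+1}\,dt,
\end{equation}
valid for every compact interval $I$ and every $L>0$. Suppose that $I$ consists of $n$ intervals, each carrying the same small amount of scattering norm. By Strichartz estimates, the integral on the left is $\gtrsim n$ and the one on the right is $\lesssim n$. Choosing $L$ large therefore bounds $n$, and scattering follows.

The simplification over \cite{DM,BDF} comes from three places.
\begin{enumerate}
\item Coercivity of $G$ is obtained by multiplying the function by a constant (Lemma \ref{lem-coer}). This replaces the case analysis along dilations in \cite{BDF}. We apply it to the localized modulus $|u|$, so no Galilean boost is needed.
\item One explicit function, $\chi_R(x)=R/(R+|x|)$, serves both as the cutoff and, multiplied by $x$, as the Morawetz multiplier. For this pair, localizing the kinetic energy produces no negative error (Lemma \ref{lem-id}). There are no convolved cutoffs, and the only error left is a weighted potential energy.
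\item This error is controlled by Strichartz norms. Hence \eqref{intro} gives a global bound, where the estimates in \cite{DM,BDF} give smallness of time averages. The scattering criterion, with its dispersive estimates, non-admissible Strichartz estimates, and small data theory, is no longer needed.
\end{enumerate}
Beyond elementary inequalities, we use only the textbook results stated in Appendix \ref{app}. The existence of a ground state plays no role.

\begin{remark}
Several ingredients are borrowed. The functional $I_\omega$ below is the one used in \cite{BDF}, following \cite{IMN,AIKN}. The interaction action comes from \cite{CKSTT04}, and its logarithmic average over radii from \cite{Dodson,DM}. The passage from $u$ to $|u|$ goes back to the identities of Planchon and Vega \cite{PV}; it is used in \cite{SZ}, and appears in \cite{CH} in the form \eqref{square}. The multiplier $x/(R+|x|)$ is known from local energy estimates for the wave equation \cite{St,MS}. Absorbing Morawetz errors by auxiliary space-time bounds is familiar from energy-critical problems \cite{CKSTT08,SZ}. What appears to be new is the use of the identity \eqref{id} to obtain \eqref{intro}, and the resulting direct proof of scattering.
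\end{remark}

\subsection*{Notations}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $p$, $q$, and $\omega$. Integrals with no specified domain are over $\R^3$, and repeated indices are summed. From now on $u_0\in\Ac_\omega^+$ is fixed, $u$ is the corresponding maximal solution, and $\nu=m_\omega-S_\omega(u_0)>0$.

\section{Variational analysis}

Since $\frac73<q<p$, all the coefficients of
\[
I_\omega(f):=S_\omega(f)-\frac{2}{3(q-1)}G(f)
=\frac{3q-7}{6(q-1)}\|\nabla f\|_{L^2}^2+\frac{p-q}{(p+1)(q-1)}\|f\|_{L^{p+1}}^{p+1}+\frac\omega2\|f\|_{L^2}^2
\]
are positive. In particular $0\le I_\omega(u_0)\le S_\omega(u_0)<m_\omega$. For $f\ne0$, the quantity $G(\lambda f)$ is positive for small $\lambda>0$ and negative for large $\lambda$, so $m_\omega$ is finite. Thus $0<\nu\le m_\omega<\infty$.

\begin{lemma}\label{lem-coer}
If $f\in H^1$ and $I_\omega(f)\le m_\omega$, then
\[
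G(f)\ge\frac{p-q}{p+1}\left(1-\frac{I_\omega(f)}{m_\omega}\right)\|\nabla f\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
We may assume $f\ne0$. We first show that $G(f)\ge0$. Otherwise $G(\lambda f)=0$ for some $\lambda\in(0,1)$, and then $m_\omega\le S_\omega(\lambda f)=I_\omega(\lambda f)<I_\omega(f)$, a contradiction.

Now let $\lambda:=(m_\omega/I_\omega(f))^{1/(p+1)}\ge1$. Then $I_\omega(\lambda f)\le\lambda^{p+1}I_\omega(f)=m_\omega$, so $G(\lambda f)\ge0$ by the first step. Consequently
\[
\lambda^{p+1}c_p\|f\|_{L^{p+1}}^{p+1}\le\lambda^{q+1}\left(\|\nabla f\|_{L^2}^2+c_q\|f\|_{L^{q+1}}^{q+1}\right),
\]
which gives $G(f)\ge(1-\lambda^{q-p})\|\nabla f\|_{L^2}^2$. To conclude, use $1-s^\theta\ge\theta(1-s)$ with $s=I_\omega(f)/m_\omega$ and $\theta=\frac{p-q}{p+1}\in(0,1)$.
\end{proof}

\begin{lemma}\label{lem-trap}
The solution $u$ is global, and for all $t\in\R$,
\begin{equation}\label{trap}
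I_\omega(u(t))\le m_\omega-\nu,\qquad \|u(t)\|_{H^1}\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
If $I_\omega(u(t))<m_\omega$, then $G(u(t))\ge0$ by Lemma \ref{lem-coer}, so $I_\omega(u(t))\le S_\omega(u(t))=m_\omega-\nu$. The continuous function $t\mapsto I_\omega(u(t))$ therefore takes no value in $(m_\omega-\nu,m_\omega)$. As $I_\omega(u_0)\le m_\omega-\nu$, the first bound holds on the whole interval of existence. It implies the second, and hence global existence.
\end{proof}

\section{Strichartz bounds}

For a time interval $I$, let
\begin{gather*}
\|u\|_{Y(I)}:=\|u\|_{L^{10/3}_t(I,W^{1,10/3}_x)}+\|u\|_{L^{10}_t(I,W^{1,30/13}_x)},\\
Z(I):=\int_I\int\left(|u|^{\frac52(q-1)}+|u|^{\frac52(p-1)}\right)dx\,dt.
\end{gather*}
Both pairs in $Y(I)$ are admissible. Sobolev embedding gives, on $I\times\R^3$,
\begin{equation}\label{sob}
\|u\|_{L^{10/3}_{t,x}}+\|u\|_{L^{10}_{t,x}}+\|u\|_{L^{10/3}_tL^5_x}\lesssim\|u\|_{Y(I)}.
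\end{equation}
The exponents $\frac52(q-1)$, $\frac52(p-1)$, and $p+1$ all lie in $(\frac{10}3,10)$. By the local theory, $\|u\|_{Y(I)}$ is finite when $I$ is compact, and hence so is $Z(I)$. Finally, the pointwise bound $|F(u)|+|\nabla F(u)|\lesssim(|u|^{q-1}+|u|^{p-1})(|u|+|\nabla u|)$ and H\"older's inequality give
\begin{equation}\label{nonlin}
\|F(u)\|_{L^{10/7}_t(I,W^{1,10/7}_x)}\lesssim Z(I)^{2/5}\|u\|_{Y(I)}.
\end{equation}

\begin{lemma}\label{lem-str}
There is $\eta=\eta(p,q,\omega)>0$ such that $\|u\|_{Y(I)}\lesssim1$ for every compact interval $I$ with $Z(I)\le\eta$. If $Z(I)=\eta$, then also
\begin{equation}\label{two}
\int_I\|u(t)\|_{L^{p+1}}^{p+1}\,dt\lesssim1,\qquad \int_I\|u(t)\|_{L^3}^6\,dt\gtrsim1.
\end{equation}
\end{lemma}

\begin{proof}
Strichartz estimates, \eqref{trap}, and \eqref{nonlin} yield $\|u\|_{Y(I)}\lesssim1+\eta^{2/5}\|u\|_{Y(I)}$. We fix $\eta$ small enough to absorb the last term. The first bound in \eqref{two} then follows from \eqref{sob}.

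For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
s^{\frac52(q-1)}+s^{\frac52(p-1)}\le\varepsilon\left(s^{10/3}+s^{10}\right)+C_\varepsilon s^4,\qquad s\ge0.
\]
Take $s=|u|$ and integrate over $I\times\R^3$. If $Z(I)=\eta$ and $\varepsilon$ is small, \eqref{sob} shows that $\|u\|_{L^4_{t,x}}\gtrsim1$. On the other hand, by H\"older's inequality and \eqref{sob},
\[
\|u\|_{L^4_{t,x}}\le\|u\|_{L^6_tL^3_x}^{3/8}\|u\|_{L^{10/3}_tL^5_x}^{5/8}\lesssim\|u\|_{L^6_tL^3_x}^{3/8}.
\]
This proves the second bound in \eqref{two}.
\end{proof}

\section{Energy scattering}

\subsection{A cutoff function}
For $R>0$ and $z\in\R^3$, define
\[
\chi_R(z):=\frac{R}{R+|z|},\qquad X_R(z):=\chi_R(z)\,z.
\]
The vector field $X_R$ satisfies $|X_R|\le R$, and its first and second derivatives are bounded. Writing $\chi=\chi_R$ and $\hat z=z/|z|$, we have
\begin{equation}\label{chi}
\nabla\chi=-R^{-1}\chi^2\hat z,\qquad 1-\chi=R^{-1}|z|\chi,\qquad z\cdot\nabla\chi=-\chi(1-\chi).
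\end{equation}
The Jacobian matrix $DX_R$ is therefore symmetric and even in $z$, with
\begin{equation}\label{DX}
DX_R=\chi\,\mathrm{Id}-\chi(1-\chi)\,\hat z\otimes\hat z\ \ge\ \chi^2\,\mathrm{Id},\qquad \dive X_R=2\chi+\chi^2.
\end{equation}
Since $\chi^2\le\frac13\dive X_R\le\chi$ and $1-\chi^p\le p(1-\chi)$, we also have
\begin{equation}\label{div}
\chi^{q+1}\le\tfrac13\dive X_R\le\chi^{p+1}+p\,\chi(1-\chi).
\end{equation}
The reason for choosing this cutoff is the next identity, whose last term has a favorable sign.

\begin{lemma}\label{lem-id}
For every real-valued $v\in H^1$,
\begin{equation}\label{id}
\int\Big(\chi_R^2|\nabla v|^2+\tfrac14\nabla(\dive X_R)\cdot\nabla(v^2)\Big)dz
=\int|\nabla(\chi_Rv)|^2\,dz+\frac1{2R^2}\int\chi_R^4v^2\,dz.
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac14\nabla(\dive X_R)=\frac12(1+\chi)\nabla\chi$ and
\[
|\nabla(\chi v)|^2=\chi^2|\nabla v|^2+\chi\nabla\chi\cdot\nabla(v^2)+R^{-2}\chi^4v^2.
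\]
Hence the left side of \eqref{id} exceeds $\int|\nabla(\chi v)|^2\,dz$ by
\[
\frac12\int(1-\chi)\nabla\chi\cdot\nabla(v^2)\,dz-R^{-2}\int\chi^4v^2\,dz.
\]
By \eqref{chi}, $(1-\chi)\nabla\chi=-R^{-2}\chi^3z$ and $\dive(\chi^3z)=3\chi^4$. An integration by parts turns the first term into $\frac32R^{-2}\int\chi^4v^2\,dz$.
\end{proof}

\subsection{A coercivity property}

\begin{lemma}\label{lem-loc}
There is $R_0\ge1$ with $R_0\lesssim1/\nu$ such that, for all $R\ge R_0$ and $t\in\R$,
\[
\int|u(t,y)|^2\,G\big(\chi_R(\cdot-y)|u(t)|\big)\,dy\gtrsim\nu\|u(t)\|_{L^3}^6.
\]
\end{lemma}

\begin{proof}
We omit $t$. Let $R\ge1$ and $f_y:=\chi_R(\cdot-y)|u|$. Then $0\le f_y\le|u|$, and $|\nabla|u||\le|\nabla u|$ gives $\|\nabla f_y\|_{L^2}\le\|\nabla u\|_{L^2}+R^{-1}\|u\|_{L^2}$. By \eqref{trap},
\[
I_\omega(f_y)\le m_\omega-\nu+C/R\le m_\omega-\nu/2
\qquad\text{if }R\ge R_0:=\max\{1,2C/\nu\}.
\]
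For such $R$ we apply Lemma \ref{lem-coer} and Sobolev's inequality. As $\chi_R\ge\frac12$ on the unit ball, we get
\[
G(f_y)\gtrsim\nu\|f_y\|_{L^6}^2\gtrsim\nu\|u\|_{L^6(B(y,1))}^2.
\]
Tile $\R^3$ by cubes $Q$ of side $\frac12$, so that $Q\subset B(y,1)$ whenever $y\in Q$. Then, by H\"older's inequality,
\[
\int|u(y)|^2G(f_y)\,dy\gtrsim\nu\sum_Q\|u\|_{L^2(Q)}^2\|u\|_{L^6(Q)}^2\ge\nu\sum_Q\|u\|_{L^3(Q)}^4.
\]
It remains to note that $\sum_Q\|u\|_{L^3(Q)}^2\lesssim\sum_Q\|u\|_{H^1(Q)}^2\lesssim1$, so that, by Cauchy--Schwarz,
\[
\|u\|_{L^3}^6=\Big(\sum_Q\|u\|_{L^3(Q)}^3\Big)^2\lesssim\sum_Q\|u\|_{L^3(Q)}^4.\qedhere
\]
\end{proof}

\subsection{An interaction Morawetz estimate}
Let $v:=|u|$, $\rho:=|u|^2$, and $j:=\ima(\bar u\nabla u)$. The interaction action is
\[
\Mc_R(t):=\frac12\iint\rho(t,y)\,X_R(x-y)\cdot j(t,x)\,dx\,dy.
\]
By \eqref{trap}, $|\Mc_R(t)|\le\frac R2\|u\|_{L^2}^3\|\nabla u\|_{L^2}\lesssim R$.

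\begin{lemma}\label{lem-mor}
For every $R>0$, the function $\Mc_R$ is of class $C^1$, and at each time
\begin{equation}\label{mor}
\begin{aligned}
\Mc_R'\ge{}&\int\rho(y)\,G\big(\chi_R(\cdot-y)v\big)\,dy\\
&-p\,c_p\iint\rho(y)\,\frac{R|x-y|}{(R+|x-y|)^2}\,v(x)^{p+1}\,dx\,dy.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. The Morawetz identity.}
Set $T_{kl}:=\rea(\partial_k\bar u\,\partial_lu)$. Equation \eqref{NLS} gives the local conservation laws
\[
\partial_t\rho=-2\dive j,\qquad
\partial_tj_k=-2\partial_lT_{kl}+\tfrac12\partial_k\Delta\rho+\tfrac23\partial_k\big(c_pv^{p+1}-c_qv^{q+1}\big).
\]
Below, $H:=DX_R$, $\dive X_R$, and $\nabla(\dive X_R)$ are evaluated at $x-y$. Integrating by parts,
\begin{equation}\label{ident}
\begin{aligned}
\Mc_R'={}&\iint H_{kl}\big(\rho(y)T_{kl}(x)-j_k(y)j_l(x)\big)\,dx\,dy\\
&+\frac14\iint\rho(y)\,\nabla(\dive X_R)\cdot\nabla\rho(x)\,dx\,dy\\
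&+\frac13\iint\rho(y)\,\dive X_R\,\big(c_qv^{q+1}-c_pv^{p+1}\big)(x)\,dx\,dy.
\end{aligned}
\end{equation}
The computation is legitimate for $H^2$ solutions. Since $X_R\in W^{2,\infty}$, both the action and the right side of \eqref{ident} are continuous functionals on $H^1$. Approximating $u_0$ by $H^2$ data (Proposition \ref{prop-lwp}), we obtain the time-integrated form of \eqref{ident} for $u$, and thus \eqref{ident} itself.

\smallskip\noindent\textbf{Step 2. Removing the phase.}
Let $w:=j/v$ where $u\ne0$, and $w:=0$ elsewhere. Almost everywhere, $\nabla u=\frac{u}{|u|}(\nabla v+iw)$ on $\{u\neq0\}$ and $\nabla u=\nabla v=0$ on $\{u=0\}$. Hence $j=vw$ and $T_{kl}=\partial_kv\,\partial_lv+w_kw_l$. Because $H$ is symmetric, even, and non-negative, symmetrization in $x$ and $y$ gives
\begin{equation}\label{square}
\iint H_{kl}\big(\rho(y)w_k(x)w_l(x)-j_k(y)j_l(x)\big)\,dx\,dy
=\frac12\iint H_{kl}\,\zeta_k\zeta_l\,dx\,dy\ge0,
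\end{equation}
where $\zeta:=v(y)w(x)-v(x)w(y)$. By \eqref{DX}, the first line of \eqref{ident} is therefore at least
\[
\iint\rho(y)\,\chi_R(x-y)^2|\nabla v(x)|^2\,dx\,dy.
\]

\smallskip\noindent\textbf{Step 3. Recovering the Pohozaev functional.}
For each $y$, we apply Lemma \ref{lem-id} in the variable $z=x-y$. Together with Step 2, it shows that the first two lines of \eqref{ident} add up to at least
\[
\int\rho(y)\,\|\nabla(\chi_R(\cdot-y)v)\|_{L^2}^2\,dy.
\]
By \eqref{div}, with $\chi=\chi_R(x-y)$, the third line is at least
\[
\iint\rho(y)\Big(c_q(\chi v(x))^{q+1}-c_p(\chi v(x))^{p+1}-p\,c_p\,\chi(1-\chi)\,v(x)^{p+1}\Big)dx\,dy.
\]
Since $\chi(1-\chi)=R|x-y|/(R+|x-y|)^2$, the sum of these two expressions is the right side of \eqref{mor}.
\end{proof}

\begin{proposition}\label{prop-mor}
For every compact interval $I$ and every $L>0$,
\[
\nu L\int_I\|u(t)\|_{L^3}^6\,dt\lesssim\frac{e^L}{\nu}+\int_I\|u(t)\|_{L^{p+1}}^{p+1}\,dt.
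\]
\end{proposition}

\begin{proof}
Let $R\ge R_0$. We integrate \eqref{mor} over $I$ and use Lemma \ref{lem-loc} and $|\Mc_R|\lesssim R$:
\[
\nu\int_I\|u(t)\|_{L^3}^6\,dt\lesssim R+\int_I\iint\rho(t,y)\,\frac{R|x-y|}{(R+|x-y|)^2}\,v(t,x)^{p+1}\,dx\,dy\,dt.
\]
Now integrate over $R\in[R_0,R_0e^L]$ with respect to $dR/R$. The left side is multiplied by $L$, and the first term on the right contributes at most $R_0e^L\lesssim e^L/\nu$. For the last term we use $\int\rho\,dy\lesssim1$ and
\[
\int_0^\infty\frac{|z|}{(R+|z|)^2}\,dR=1,\qquad z\ne0.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
The solution is global by Lemma \ref{lem-trap}. Let $I$ be a compact interval, and let $n$ be the integer part of $Z(I)/\eta$. Then $I$ splits into $n$ consecutive intervals on which $Z=\eta$, and at most one more on which $Z<\eta$. Apply Proposition \ref{prop-mor} to the union of the first $n$ intervals, and \eqref{two} to each of them. We find a constant $C_1=C_1(p,q,\omega)$ such that
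\[
\nu Ln\le C_1\left(\nu^{-1}e^L+n\right)\qquad\text{for all }L>0.
\]
The choice $L=2C_1/\nu$ gives $n\le N:=\nu^{-1}e^{2C_1/\nu}$. Hence $Z(I)\le(N+1)\eta$ and, by Lemma \ref{lem-str}, $\|u\|_{Y(I)}\lesssim N+1$.

These bounds do not depend on $I$, so they also hold for $I=\R$. This proves \eqref{bound}, and by \eqref{nonlin} it shows that $F(u)\in L^{10/7}_t(\R,W^{1,10/7}_x)$. By Duhamel's formula and Strichartz estimates,
\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\lesssim\|F(u)\|_{L^{10/7}_t([t_1,t_2],W^{1,10/7}_x)},
\]
and the right side tends to zero as $t_1,t_2\to+\infty$ or $t_1,t_2\to-\infty$. Thus the limits $u_\pm:=\lim_{t\to\pm\infty}e^{-it\Delta}u(t)$ exist in $H^1$. As $e^{it\Delta}$ is unitary on $H^1$, the theorem follows.
\end{proof}

\appendix

\section{Local theory}\label{app}

We state the standard facts used above. A pair $(a,b)$ is called admissible if $\frac2a+\frac3b=\frac32$ and $2\le b<6$; the endpoint is not needed.

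\begin{proposition}[Strichartz estimates, {\cite[Section 2.3]{Caz}}]
Let $(a,b)$ be admissible. There is a constant $C$ such that, for every interval $I$ and every $t_0\in I$,
\[
\Big\|e^{i(t-t_0)\Delta}f-i\int_{t_0}^te^{i(t-s)\Delta}g(s)\,ds\Big\|_{L^a_t(I,W^{1,b}_x)}
\le C\Big(\|f\|_{H^1}+\|g\|_{L^{10/7}_t(I,W^{1,10/7}_x)}\Big).
\]
\end{proposition}

\begin{proposition}[Local well-posedness, {\cite[Chapters 4 and 5]{Caz}}]\label{prop-lwp}
For every $u_0\in H^1$, problem \eqref{NLS} has a unique maximal solution $u\in C(I_{\max},H^1)$. It conserves mass and energy, and $I_{\max}=\R$ if $\|u(t)\|_{H^1}$ is bounded on $I_{\max}$. Moreover, for each compact interval $I\subset I_{\max}$:
\begin{enumerate}
\item $u\in L^a_t(I,W^{1,b}_x)$ for every admissible pair $(a,b)$;
\item if $u_0\in H^2$, then $u\in C(I,H^2)\cap C^1(I,L^2)$;
\item if $u_{0,k}\to u_0$ in $H^1$, then the corresponding solutions exist on $I$ for large $k$ and converge to $u$ in $C(I,H^1)$.
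\end{enumerate}
\end{proposition}

\end{document}
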